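\documentclass[twocolumn,prl,aps]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}
\title{Extra Dimensions and the Area Law for Thermal Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal matter that avoids gravitational collapse is believed to
fall short of the area law in any large box, with or without extra
dimensions. In this Letter, we examine this belief with the full
Einstein equations. We prove that an equilibrium gas in $4+n$
dimensions with temperature below a cutoff $\Lambda$ has entropy
$S\lesssim(\Lambda/M_*)^{(n+2)/2}S_{\rm BH}$, where $M_*$ is the
fundamental Planck mass. The constant is explicit, and no spatial
symmetry is assumed. If the extra dimensions are rigid, a large
spherical box stays far below this bound. If one of them closes off
smoothly, the bound is attained up to a numerical factor, for every
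$n\geq1$ and for arbitrarily large boxes. The solutions that attain
it are static, have no horizon, and obey the dominant energy
condition.
\end{abstract}
\maketitle

\emph{Introduction.---}A black hole of radius $L$ carries the entropy
\cite{BH}
\begin{equation}\label{eq:bh}
S_{\rm BH}=\frac{A}{4G}=\pi\Big(\frac{L}{l_p}\Big)^2,
\end{equation}
where $A$ is the horizon area, $l_p=\sqrt G$, and $\hbar=c=k_B=1$.
The holographic principle \cite{Hooft,Susskind} takes this to be the
capacity of any region with the same boundary. Local quantum fields
seem to use very little of it. Radiation in a box collapses unless its
temperature satisfies the UV-IR relation
$\Lambda\lesssim(Ll_p)^{-1/2}$, and this leaves \cite{Hooft,Cohen}
\begin{equation}\label{eq:34}
S\lesssim (L/l_p)^{3/2}.
\end{equation}

Cao and Chen \cite{Cao} suggested that $n$ large extra dimensions
\cite{ADD} supply the missing states, and obtained an area law for
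$n=2$. Their count includes every Kaluza-Klein (KK) species up to the
fundamental scale $M_*$, but the masses of these species do not enter
their collapse condition. Later work counted only the species that are
thermally excited \cite{Castellano,Herraez}. It found that a KK gas
reaches the area law only in a box as small as the smallest black
hole, $L\sim1/M_*$. Recently Aparici et al.\ \cite{Aparici} included
the backreaction of a spherical ball of five-dimensional radiation and
confirmed this picture.

These results concern weakly gravitating boxes or one family of
solutions. They do not determine how much entropy an equilibrium state
can hold when its geometry is unrestricted. In this Letter, we answer
this question up to a numerical factor. We first derive an upper bound
for boxes of any shape and topology. We then show that rigid extra
dimensions give no area law in a spherical box, however strong its
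gravity. Finally, we construct solutions in which a compact circle
shrinks to zero inside the box, and which attain the upper bound in
order of magnitude at all large $L$. Extra dimensions therefore do
allow an area law for large boxes, and one of them is enough.
Throughout, gravity is classical and the gas is treated as a fluid.

\emph{Entropy bound in $4+n$ dimensions.---}We write the Einstein
equations as $G_{\mu\nu}=\kappa T_{\mu\nu}$, with
$\kappa=M_*^{-(n+2)}$. A box is a compact connected spatial region
$\mathcal B$ with a smooth metric. Its wall $\partial\mathcal B$ is
smooth, with dimension $m=n+2$ and area $A$, and we set
$S_{\rm BH}=2\pi A/\kappa$. For a torus $T^n$ with radii $R$ one has
$\kappa=8\pi G(2\pi R)^n$, so a wall $S^2\times T^n$ gives back
Eq.~(\ref{eq:bh}).

The gas has velocity $u^\mu$, local temperature $T$ and entropy
density $s$. We make three assumptions.

(i) The gas is in global equilibrium. That is, $\beta^\mu=u^\mu/T$ is
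a Killing vector $\partial_t$ of $\mathbb R\times\mathcal B$, and the
slices of constant $t$ are spacelike. This is Tolman's law, with
rotation allowed.

(ii) For every null vector $k^\mu$, the total stress tensor obeys
\begin{equation}\label{eq:nec}
T_{\mu\nu}k^\mu k^\nu\geq sT\,(u\cdot k)^2 .
\end{equation}
A gas with $\rho+p=sT$ gives equality. One may add any vacuum energy
and any supporting matter that obeys the null energy condition.

(iii) The future-directed light rays that leave the wall orthogonally
inward at $t=0$ have nonpositive expansion. For a static box this says
that the outgoing rays are not trapped, so it is the non-collapse
condition.

Given a scale $\Lambda$, let $s_\Lambda$ be a constant such that
\begin{equation}\label{eq:eos}
s\leq s_\Lambda (T/\Lambda)^3\quad\text{wherever }T\leq\Lambda .
\end{equation}
For free fields of any masses we can take $s_\Lambda=s(\Lambda)$.
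Indeed, the entropy of a mode is a decreasing function of $\omega/T$,
so rescaling momenta by $T$ shows that $s/T^{n+3}$ is nondecreasing.
Define
\begin{equation}\label{eq:eps}
\epsilon=\frac1{2\pi}\sqrt{\frac{\kappa s_\Lambda}{\Lambda}} .
\end{equation}
For bulk radiation, $s=g_*T^{n+3}$ with $g_*$ constant, and
$\epsilon=(\sqrt{g_*}/2\pi)(\Lambda/M_*)^{(n+2)/2}$. We claim that the
entropy $S_{\leq\Lambda}$ of the part of the gas with $T\leq\Lambda$
satisfies
\begin{equation}\label{eq:upper}
S_{\leq\Lambda}\leq C_n\,\epsilon\,S_{\rm BH},\quad
C_n=\sqrt{n+2}\,\Big(\frac{4}{3n+5}\Big)^{1/3}.
\end{equation}

The proof uses Bousso's light-sheets \cite{Bousso} and the focusing
method of Flanagan, Marolf and Wald \cite{FMW}. First we check that
the light-sheet meets all of the gas. Fix an interior point of
$\mathcal B$, and consider the causal curves that leave the wall at
$t=0$ and end on the world line of this point. The travel time along
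null curves is a positive Finsler length on the compact space
$\mathcal B$ \cite{Fermat}, so an earliest curve exists. It does not
return to the wall, since it could then have started there. It is a
null geodesic orthogonal to the wall, with no focal point before its
end. Otherwise it could be deformed into a timelike curve \cite{Wald},
and then into one that arrives earlier.

We normalize the affine parameter $\lambda$ of each ray by the
conserved quantity $-\beta\cdot k=1$, so that $-u\cdot k=T$. Let
$Y^m dA$ be the area of a bundle of rays, with $Y(0)=1$. The current
$su^\mu$ is conserved, $T$ is constant on its flow lines, and each
interior flow line crosses the light-sheet. Therefore
\begin{equation}\label{eq:flux}
S_{\leq\Lambda}\leq\oint dA\int_{T\leq\Lambda} sT\,Y^m d\lambda ,
\end{equation}
where each ray is followed only while it is an earliest curve. In
particular $Y>0$ before its end.

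Put $Q=\kappa sT^3/m$ where $T\leq\Lambda$, and $Q=0$ elsewhere. With
$Q_0=\kappa s_\Lambda\Lambda^3/m$, Eq.~(\ref{eq:eos}) gives, for
$T\leq\Lambda$,
\begin{equation}\label{eq:Q}
Q\leq Q_0,\qquad sT\leq s_\Lambda\Lambda\,(Q/Q_0)^{2/3}.
\end{equation}
The Raychaudhuri equation and (ii) give $\ddot Y\leq-QY$, where a dot
denotes $d/d\lambda$. By (iii), $\dot Y\leq0$ along the whole ray. Now
define
\begin{equation}
W(\lambda)=2\int_0^\lambda QY|\dot Y|\,d\lambda' .
\end{equation}
Multiplying the focusing inequality by $2\dot Y$ and integrating, we
get $\dot Y^2\geq W$. We also have $W\leq Q_0(1-Y^2)\leq Q_0$.
Moreover $|\dot Y|\geq\int_0^\lambda QY$, which implies
$W\geq(\int_0^\lambda QY)^2$. So $Q=0$ almost everywhere on any
initial segment where $W=0$, and that segment may be dropped. On the
remainder,
\begin{equation}
\int\frac{QY\,d\lambda}{|\dot Y|^{1/2}}
=\frac12\int\frac{dW}{|\dot Y|^{3/2}}
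\leq\frac12\int\frac{dW}{W^{3/4}}\leq2Q_0^{1/4}.
\end{equation}
H\"older's inequality then yields
\begin{align}
\int Q^{2/3}Y^m d\lambda
&\leq\big(2Q_0^{1/4}\big)^{2/3}
\Big(\int Y^{3m-2}|\dot Y|\,d\lambda\Big)^{1/3}\nonumber\\
&\leq\Big(\frac4{3m-1}\Big)^{1/3}Q_0^{1/6}.
\end{align}
Together with Eqs.~(\ref{eq:flux}) and (\ref{eq:Q}), this gives
$S_{\leq\Lambda}\leq C_nA\sqrt{s_\Lambda/(\kappa\Lambda)}$, which is
Eq.~(\ref{eq:upper}).

The constant is close to optimal. Consider a hemisphere of the
Einstein static universe at $T=\Lambda$, whose radius $a$ obeys
$m/a^2=\kappa s_\Lambda\Lambda$. It satisfies (i)--(iii), and
$S/(\epsilon S_{\rm BH})=\sqrt m\int_0^{\pi/2}\cos^m\theta\,d\theta$.
This is $1.11$ for $n=0$ and $1.18$ for $n=2$, compared with
$C_0\simeq1.31$ and $C_2\simeq1.43$.

In particular, $S\leq S_{\rm BH}$ holds whenever $T\leq\Lambda$
throughout the box and $\epsilon\leq1/C_n$. Earlier general
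derivations of area bounds assume a limit on entropy gradients, or a
relation between the entropy flux and the length of the light-sheet
\cite{FMW,BFM}, or else use the Unruh temperature \cite{Unruh}. In
equilibrium none of these is needed, and the bound improves by the
factor $\epsilon$.

\emph{UV-IR relation for rigid dimensions.---}Suppose now that the
extra dimensions are frozen, as in Ref.~\cite{Cao}. The theory is then
four-dimensional gravity coupled to a fixed spectrum of free brane and
KK fields. Their total entropy per three-volume is $s_4(T)$, and
$s_4/T^3$ is nondecreasing. Take a static ball with a regular center,
\begin{equation}
ds^2=-\frac{dt^2}{T(z)^2}+dz^2+r(z)^2d\Omega_2^2 ,
\end{equation}
and a wall at $r=L$. We assume (i)--(iii) in four dimensions, and that
the total energy density $\rho_{\rm tot}$ is nonnegative. We place no
limit on the temperature, the redshift or the anisotropy of the
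supporting stresses. Let $\Lambda_L$ be any scale that obeys the UV-IR
relation
\begin{equation}\label{eq:uvir}
8\pi GL^2\Lambda_L\,s_4(\Lambda_L)\leq1 .
\end{equation}

The gas colder than $\Lambda_L$ is covered by Eq.~(\ref{eq:upper})
with $n=0$ and $\kappa=8\pi G$. By Eq.~(\ref{eq:uvir}), its entropy is
at most $C_0L/(2G\Lambda_L)$.

For the hotter gas, set $\xi=T\,dr/dz$. The Raychaudhuri equation for
radial rays gives
\begin{equation}\label{eq:xi}
-\frac{d\xi}{dz}\geq4\pi G\,s_4T^2r .
\end{equation}
Since $\xi\geq0$ at the wall by (iii), $\xi\geq0$ everywhere, and so
$r\leq L$. The Misner-Sharp mass $E=r[1-(dr/dz)^2]/2G$ vanishes at the
center and obeys $dE=4\pi r^2\rho_{\rm tot}\,dr\geq0$. Hence
$dr/dz\leq1$, that is, $T\geq\xi$. Equation~(\ref{eq:xi}) now gives
\begin{equation}
\int_{T>\Lambda_L}\!4\pi r^2s_4\,dz
\leq\frac LG\int_0^\infty\!\frac{d\xi}{\max(\xi,\Lambda_L)^2}
=\frac{2L}{G\Lambda_L}.
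\end{equation}
Adding the two parts and using $2+C_0/2<\pi$, we find
\begin{equation}\label{eq:rigid}
S<\frac{S_{\rm BH}}{L\Lambda_L}.
\end{equation}

For a torus, $s_4\sim T^3[1+(RT)^n]$. Taking equality in
Eq.~(\ref{eq:uvir}), we obtain
\begin{equation}\label{eq:rigid2}
\frac{S}{S_{\rm BH}}\lesssim
\max\Big\{\Big(\frac{l_p}{L}\Big)^{\frac12},\,
(LM_*)^{-\frac{n+2}{n+4}}\Big\}.
\end{equation}
A weakly gravitating ball, with $T$ a small fixed fraction of
$\Lambda_L$, has entropy of this order. These exponents are known from
flat-space estimates \cite{Castellano,Herraez}, and balls of pure
radiation were studied in Refs.~\cite{SWZ,Aparici}. What
Eq.~(\ref{eq:rigid}) adds is a proof for every spectrum and every
supporting structure allowed by our assumptions. Equilibrium matters
here, since initial data out of equilibrium can violate
Eq.~(\ref{eq:34}) \cite{Hsu}. The right side of Eq.~(\ref{eq:rigid2})
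vanishes at large $L$ for all $n$. Thus the $n=2$ area law of
Ref.~\cite{Cao} is not realized by any such ball.

\emph{Area law.---}The last argument needs a regular four-dimensional
center. With a compact circle, space can instead end smoothly on a
sphere, as in Witten's bubble \cite{Witten}. Mathur \cite{Mathur} has
stressed that such geometries escape four-dimensional limits on
compactness. We now line a bubble with hot radiation and enclose it in
a wall.

Fix $n\geq1$, $R$, $g_*$ and $\Lambda$. We will show that for every
sufficiently large mass $M$ there is a static solution without
horizons, asymptotic to $\mathbb R^{1,3}\times T^n$ with radii $R$.
Its only sources are bulk radiation with $T\leq\Lambda$ and a thin
wall. It is smooth away from the wall, and both sources obey the
dominant energy condition. As $M\to\infty$,
\begin{equation}\label{eq:lower}
\frac{S}{\epsilon S_{\rm BH}}\to c_n,\qquad
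\frac{S_{\rm BH}}{4\pi GM^2}\to1,
\end{equation}
where
\begin{equation}\label{eq:cn}
c_n=2^{-\frac{n+3}{n+5}}\sqrt{(n+4)\nu},\quad
\nu=\frac{2}{(n+2)(n+5)} .
\end{equation}

First we construct the interior. The radiation has $\rho=(n+3)p$ and
$sT=(n+4)p$. Let $p_0$ be its pressure at $T=\Lambda$, and define a
length $\ell$ by
\begin{equation}\label{eq:ell}
\kappa p_0\ell^2=4\nu,\quad\text{i.e.,}\quad
\Lambda\ell=\frac{\sqrt{(n+4)\nu}}{\pi\epsilon}.
\end{equation}
For $0\leq x\leq1$ we take
\begin{align}\label{eq:in}
ds^2={}&-N^2dt^2+\ell^2e^{4v-6w}dx^2+r_c^2e^{2v}d\Omega_2^2\nonumber\\
&+e^{2w}\big(\ell^2x^2d\phi^2+d\vec y^{\,2}\big),
\end{align}
with $N=e^{-(n+3)w}$ and $T=\Lambda/N$. Here $\phi$ has period $2\pi$,
$\vec y$ labels the other $n-1$ circles, and $v(x)$, $w(x)$ vanish at
$x=0$. On functions of $x$ the wave operator is
$\Box=\ell^{-2}e^{6w-4v}\mathcal D$, where
$\mathcal D=\partial_x^2+x^{-1}\partial_x$.

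The stress tensor is traceless, so $R_{\mu\nu}=\kappa T_{\mu\nu}$. The
$t$, $\phi$ and $y$ components all reduce to $\Box w=-\kappa p$. The
sphere components give $\Box v=-\kappa p+r_c^{-2}e^{-2v}$. With
$\mu=\ell^2/r_c^2$, these equations read
\begin{align}
\mathcal Dw&=-4\nu\,e^{4v+(n+1)(n+6)w},\nonumber\\
\mathcal D(v-w)&=\mu\,e^{2v-6w}.\label{eq:ode}
\end{align}
At $\mu=0$ they have the exact solution
\begin{equation}\label{eq:exact}
v=w=-\nu\ln(1+x^2),
\end{equation}
a higher-dimensional version of the radiation cylinder of
Ref.~\cite{Teixeira}.

For $\mu>0$, write Eq.~(\ref{eq:ode}) as $\mathcal DX=f_\mu(X)$ with
$X=(v,w)$. Regular solutions obey the Volterra equation
\begin{equation}
X(x)=\int_0^x x'\ln(x/x')\,f_\mu(X(x'))\,dx' .
\end{equation}
The kernel and its $x$ derivative are bounded, and $f_\mu$ is smooth
in $X$ and $\mu$. Picard iteration and Gr\"onwall's inequality
therefore give a solution on $[0,1]$ for all small $\mu$. It depends
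continuously on $\mu$ and tends to Eq.~(\ref{eq:exact}) in $C^1$.
Since $\mathcal D$ is the radial Laplacian of the $(x,\phi)$ disk, $v$
and $w$ are smooth on this disk. They vanish at its center, so the
metric is smooth at $x=0$, with no conical defect.

It remains to check the $xx$ equation. Let
$Z=R^x{}_x-\kappa p$. The stress tensor is conserved by Tolman's law,
and the other components of $R_{\mu\nu}-\kappa T_{\mu\nu}$ vanish. The
Bianchi identity then says that $Z(xe^{2v-3w})^2$ is constant.
Regularity at $x=0$ forces $Z=0$.

We put the wall at $x=1$, where the sphere has radius
$r_w=r_ce^{v(1)}$ and the $\phi$ circle has radius $b=\ell e^{w(1)}$.
The periods of $\vec y$ are chosen so that the other circles have
radius $R$ there. For each direction $i$ tangent to the wall, let
$h_i=\partial_z\ln\sqrt{|g_{ii}|}$, where $z$ is the outward proper
distance. The label $S$ denotes either direction on the sphere. As
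$\mu\to0$, Eq.~(\ref{eq:exact}) gives on the inner side
\begin{equation}\label{eq:hin}
(h_t,h_\phi,h_S,h_y)\to\eta\,\big((n+3)\nu,\,1-\nu,\,-\nu,\,-\nu\big),
\end{equation}
with $\eta=2^{-\nu}/\ell$. The mean curvature of the wall tends to
$\eta[1-(n+2)\nu]>0$, so (iii) holds. Also $w$ decreases by
Eq.~(\ref{eq:ode}), so $T\leq\Lambda$.

The entropy density is $s=-(n+4)N\Box w/(\kappa\Lambda)$, which is a
spatial divergence. Gauss' law and Eq.~(\ref{eq:ell}) give
\begin{equation}\label{eq:S}
\frac SA=-\frac{n+4}{\kappa\Lambda}N\partial_zw\Big|_{x=1}
\to\frac{(n+4)\nu\,2^{(n+2)\nu}}{\kappa\Lambda\ell}
=\frac{2\pi}{\kappa}c_n\epsilon .
\end{equation}
This is the first limit in Eq.~(\ref{eq:lower}).

Next we attach the exterior. We use the vacuum solution of Gross and
Perry and of Davidson and Owen \cite{GP}, times a flat torus,
\begin{align}\label{eq:out}
ds^2={}&-F^{\gamma-q/2}dt^2
+F^{-\gamma-q/2}\big(dr^2+Fr^2d\Omega_2^2\big)\nonumber\\
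&+R^2F^qd\phi^2+d\vec y^{\,2},
\end{align}
where $F=1-r_0/r$ and $\gamma=\sqrt{1-3q^2/4}$. It is smooth for
$r>r_0$, and its mass is $M=\gamma r_0/2G$. We keep the region
$F\geq\delta$, with $0<\delta<1$. After constant rescalings of $t$ and
$\vec y$, the two metrics agree on the wall if
\begin{equation}\label{eq:match}
b=R\,\delta^{q/2},\qquad
r_w=\frac{r_0}{1-\delta}\,\delta^{(1-\gamma-q/2)/2}.
\end{equation}
On the outer side of the wall, $h_y=0$ and
\begin{gather}
h_t=\Big(\gamma-\frac q2\Big)\chi,\qquad h_\phi=q\chi,\qquad
\chi\equiv\frac{1-\delta}{2r_w\sqrt\delta},\nonumber\\
h_S=\Big(1-\gamma-\frac q2+\frac{2\delta}{1-\delta}\Big)\chi .
\label{eq:hout}
\end{gather}
We choose $\chi=(\frac12+2\nu)\eta$. For given $\mu$ this fixes
$\delta$, and Eq.~(\ref{eq:match}) then fixes $q$ and $r_0$. As
$\mu\to0$ we have $r_w\to\infty$ and $\delta\to0$, while
$b\to2^{-\nu}\ell$. Hence
\begin{equation}
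q=\frac{2\ln(b/R)}{\ln\delta}\to0 .
\end{equation}
So $\gamma$ is real for small $\mu$, and on the outer side
$(h_t,h_\phi,h_S,h_y)\to(\chi,0,0,0)$. Since
$(1-\gamma)\ln\delta=O(1/|\ln\delta|)$, we also find
\begin{equation}
\frac{S_{\rm BH}}{4\pi GM^2}=\frac{b\,r_w^2}{R\gamma^2r_0^2}
=\frac{\delta^{1-\gamma}}{\gamma^2(1-\delta)^2}\to1 .
\end{equation}
This is the second limit in Eq.~(\ref{eq:lower}). Both $M$ and $A$ are
continuous in $\mu$ and diverge as $\mu\to0$, so each takes all
sufficiently large values.

Finally we check the wall. Let $[h]$ be the outer value of $h$ minus
the inner one. The junction conditions \cite{Israel} determine its
energy density $\sigma$ and pressures $P_i$ through
\begin{equation}
\kappa\sigma=-\sum_{i\neq t}[h_i],\qquad
\kappa(\sigma+P_i)=[h_t]-[h_i],
\end{equation}
where the sum runs over all $n+2$ spatial directions. Inserting
Eqs.~(\ref{eq:hin}) and (\ref{eq:hout}), we get
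\begin{equation}\label{eq:wall}
(\sigma,P_\phi,P_S,P_y)\to\frac\eta\kappa
\Big(\frac{n+3}{n+5},\,\frac12,\,-\frac12,\,-\frac12\Big).
\end{equation}
Because $(n+3)/(n+5)\geq2/3$, we have $\sigma>|P_i|$ for all small
$\mu$. The dominant energy condition holds, and the construction is
complete. The limiting stress tensor (\ref{eq:wall}) is simply that of
dust together with a massless periodic scalar that winds around the
$\phi$ circle.

We can now combine the two bounds. Let $S_{\max}$ be the supremum of
the entropy of bulk radiation with $T\leq\Lambda$, over all boxes of
area $A$ that obey (i)--(iii). For every $n\geq1$, as $A\to\infty$,
\begin{equation}\label{eq:main}
c_n-o(1)\leq\frac{S_{\max}}{\epsilon S_{\rm BH}}\leq C_n .
\end{equation}
This remains true if the box must lie in a horizonless spacetime that
obeys the dominant energy condition and has prescribed radii $R$ at
infinity. Numerically, $(c_1,C_1)\simeq(0.47,1.37)$ and
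$(c_2,C_2)\simeq(0.40,1.43)$.

Equation~(\ref{eq:ell}) shows why the usual estimate fails. It has the
form of the UV-IR relation of Ref.~\cite{Cao},
$\Lambda^{n+4}\ell^2\sim M_*^{n+2}$, but the length in it is the depth
of the box. The bubble makes this depth independent of the radius.

A thin hot layer is also what gives the area law in 't~Hooft's brick
wall model \cite{brick}. The difficulty is to hold such a layer up.
Related four-dimensional constructions use a negative mass singularity
\cite{Zurek}, an interior of negative energy \cite{shell}, or
pressures far larger than the energy density \cite{Yokokura}. The
extra dimension makes all of these unnecessary.

\emph{Entropy gap.---}By Eq.~(\ref{eq:ell}), the ratio of the thermal
wavelength to the curvature radius $\ell$ is of order $\epsilon$. For
$g_*\sim1$ and $\epsilon\ll1$ we have $\ell\gg1/\Lambda\gg1/M_*$, as
the fluid description requires, and this does not deteriorate as the
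box grows. The fraction $S/S_{\rm BH}$ becomes of order one just when
$\Lambda$ approaches $M_*$ and the description fails.

One choice of cutoff is especially simple. If we tune $\ell$ so that
$b=R$, then $q=0$ and the exterior is exactly Schwarzschild times
$T^n$. In this case
\begin{equation}\label{eq:R}
\Lambda\sim M_*(RM_*)^{-\frac2{n+4}},\quad
\frac{S}{S_{\rm BH}}\sim(RM_*)^{-\frac{n+2}{n+4}}.
\end{equation}
This is the second term of Eq.~(\ref{eq:rigid2}) with $L$ replaced by
$R$. As an estimate, take $n=2$ and $M_*=10\,$TeV, so that
$R\sim1\,\mu$m, $\Lambda\sim0.3\,$GeV and $\epsilon\sim10^{-10}$. A
static box with $L\sim10^{26}\,$m has $S_{\rm BH}\sim10^{122}$. With
rigid dimensions it holds at most about $10^{92}$, whereas the
solution above holds about $10^{112}$.

We should state what the construction leaves out. It includes no brane
and no potential for the radii, whether classical or due to Casimir
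energy. For $q\neq0$ the circle differs from its asymptotic size over
a region that grows with $M$, so any such potential would eventually
matter. For $q=0$ it differs only in a layer of depth $\sim R$. Bulk
fermions must be antiperiodic on the shrinking circle \cite{Witten},
and the wall is assumed to reflect the radiation. We have not shown
that the solutions are stable or that they can form dynamically. Since
$S<4\pi GM^2$ for small $\epsilon$, they are at best metastable.

\emph{Conclusions.---}We have obtained three results on the entropy of
self-gravitating matter in equilibrium. (a) In any dimension $4+n$ and
without spatial symmetry, a temperature cutoff implies
$S\leq C_n\epsilon S_{\rm BH}$. (b) In a static spherical box with
rigid extra dimensions, the UV-IR relation implies
$S<S_{\rm BH}/(L\Lambda_L)$ for any spectrum, so KK states alone do
not give an area law. (c) If a compact circle can close off, the bound
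(a) is attained up to the factor $c_n/C_n$, by matter that obeys the
dominant energy condition.

The area law sought in Ref.~\cite{Cao} is thus realized, although by
the topology of the extra dimensions and not by the number of KK
species. It is limited neither to $n=2$ nor to microscopic boxes, and
its coefficient is of order $(\Lambda/M_*)^{(n+2)/2}$. The exact
constant in Eq.~(\ref{eq:main}), and the fate of these solutions in a
stabilized compactification, remain open.

\end{document}
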